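\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal{H}_\Gamma}
\newcommand{\cD}{\mathcal{D}_\Gamma}
\newcommand{\sH}{\mathscr{H}_\Gamma}
\newcommand{\sD}{\mathscr{D}_\Gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\UG}{\mathsf{U}\Gamma}
\newcommand{\vg}{\mathsf{g}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gpr}[2]{(#1\mid #2)}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\MC}{MC}

\begin{document}

\title[Metrics and reparameterizations]{A direct proof of the correspondence between metrics and reparameterizations of geodesic flows}
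\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantrell, Mart\'inez-Granado and Reyes embedded the space of continuous reparameterizations of the geodesic flow of a non-elementary torsion-free hyperbolic group into the completed space of metric structures on the group. They showed that every symmetric structure lies in the image. We give an elementary proof of their theorem, in which one telescoping series replaces Green metrics, the metric-Anosov property and Ledrappier's correspondence. The series does not require symmetry, so the embedding is in fact a bijection.
\end{abstract}

\maketitle

\section{Introduction}

Consider the geodesic flow $\vg$ on the unit tangent bundle of a closed negatively curved Riemannian manifold $M$, and put $\G=\pi_1(M)$. There are two natural ways of assigning new lengths to the conjugacy classes of $\G$.
\begin{itemize}
\item Choose a continuous flow $\Psi$ with the same oriented orbits as $\vg$, and record its periods $\sL_\Psi[g]$.
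\item Choose a left-invariant hyperbolic pseudometric $\psi$ on $\G$, possibly asymmetric, that is quasi-isometric to a word metric, and record its stable translation lengths $\ell_\psi[g]$.
\end{itemize}
The flows, up to weak conjugacy and rescaling, form a space $\Par(\mathsf T^1M,\vg)$. The pseudometrics, up to rough similarity, form a metric space $(\sH^{++},\Delta)$, in which the symmetric ones span a subspace $\sD$. Cantrell, Mart\'inez-Granado and Reyes \cite{CMR} recently connected these spaces by an argument that passes through random walks on $\G$. The purpose of this paper is to prove their theorem directly.

\subsection{The dictionary}
We write $\MC$ for metric completion. The superscripts $s$ and $h$ single out the classes of reversible and of H\"older reparameterizations. Full definitions appear in Sections \ref{sec:prelim}, \ref{sec:completion} and \ref{subsec:par}.

\begin{mainthm}[The dictionary for manifolds]\label{thm:main}
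For $M$ and $\G$ as above, there is a bijection
\[\Theta:\Par(\mathsf T^1M,\vg)\to\MC(\sH^{++})\]
with the following properties.
\begin{enumerate}
\item For every reparameterization $\Psi$ there is a pseudometric $\psi\in\MC(\cH^{++})$ with $\Theta([\Psi])=[\psi]$ and $\sL_\Psi[g]=\ell_\psi[g]$ for all non-trivial $g\in\G$.
\item $\Theta(\Par^s(\mathsf T^1M,\vg))=\MC(\sD)$.
\item $\Theta(\Par^h(\mathsf T^1M,\vg))\subset\sH^{++}$.
\end{enumerate}
\end{mainthm}

This is a case of Theorem \ref{thm:dictionary}, which also covers Mineyev's flow space of any non-elementary torsion-free hyperbolic group. With ``injection'' in place of ``bijection'', these are the first main theorem and Theorem 5.5 of \cite{CMR}. Surjectivity beyond the symmetric structures is not obtained there, and here it requires no extra work.

\subsection{Related work}
The main difficulty is to construct a flow from a metric. In \cite{CMR} one first proves that Green metrics are dense in $\sD$. Their Busemann cocycles are H\"older by the theory of the Martin boundary. Ledrappier's correspondence \cite{Led,Sam}, which applies thanks to Dilsavor's metric-Anosov theorem \cite{Dil}, converts the cocycles into functions on the flow space. These functions are made to converge using the density of periodic measures and an approximate Ma\~n\'e lemma. Separately, quasi-conformal measures are used to represent points of the completion by pseudometrics. We need none of these tools. Our inputs are textbook hyperbolic geometry and the basic properties of the flow space listed in Section \ref{subsec:flow}.

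The closest antecedent of our argument is Cuneo's theorem \cite[Theorem 1.2]{Cun} that an almost additive sequence of continuous functions agrees, up to sublinear error, with the Birkhoff sums of one continuous function; see also \cite{Hol} for flows. Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz \cite[Proposition 5.13]{CCCR} apply that theorem to realize the periodic data of quasimorphisms on subshifts by continuous functions. Measurable almost additive families were attached to coarse potentials on $\G$ in \cite[Theorem B]{Dil} and \cite[Section 6]{CMR}. We make such a family continuous by a partition of unity. Then, instead of invoking Cuneo's theorem, we write down the required function.

Several auxiliary statements below are known in some form. We prove them all and indicate their origins where they occur.

\subsection{A dyadic series}
Suppose that $(f_t)_{t\ge0}$ are continuous functions on the flow space and that $f_{s+t}-f_s-f_t\circ\vg_s$ is uniformly bounded. Fix $T>0$, put $t_k=2^kT$, and set
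\begin{equation}\label{eq:series}
F=\frac{f_T}{T}+\sum_{k\ge0}\frac{f_{2t_k}-f_{t_k}-f_{t_k}\circ\vg_{t_k}}{2t_k}.
\end{equation}
The numerators are bounded, so $F$ is continuous. Averaged over a closed orbit, the series telescopes to the limit of the averages of $f_{t_k}/t_k$. If $f_t(v)$ measures the $\psi$-length of the orbit segment of duration $t$ starting at $v$, then the periods of $F$ are exactly the translation lengths of $\psi$. The formula is modelled on the doubling argument of Hyers \cite{Hye}, familiar from the homogenization of quasimorphisms.

\subsection*{Organization}
Section \ref{sec:prelim} recalls hyperbolic metric potentials. Section \ref{sec:flow} treats the geometry of the flow space and constructs the functions $f_t$. Section \ref{sec:completion} describes $\MC(\sH^{++})$ in terms of length functions. The dictionary is established in Section \ref{sec:dictionary}.

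\section{Preliminaries}\label{sec:prelim}

From now on $\G$ is a non-elementary torsion-free hyperbolic group with identity $o$ and a fixed word metric $d_S$. We put $\G'=\G\setminus\{o\}$. A term $O(1)$ is bounded independently of the group elements, points and times involved. Its bound may depend on the functions under discussion, and also on $R$ when we write $O_R(1)$.

\subsection{Pseudometrics}
A \emph{pseudometric} is a nonnegative function of two variables that vanishes on the diagonal and satisfies the triangle inequality. It need not be symmetric. For $\psi:\G\times\G\to\R$ put
\[\gpr{x}{y}^\psi_w=\tfrac12\bigl(\psi(x,w)+\psi(w,y)-\psi(x,y)\bigr),\]
omitting the superscript when $\psi=d_S$. We call $\psi$ \emph{hyperbolic} if
\[\gpr{x}{z}^\psi_w\ge\min\{\gpr{x}{y}^\psi_w,\gpr{y}{z}^\psi_w\}-O(1),\]
and \emph{quasi-isometric to $d_S$} if $C^{-1}d_S-C\le\psi\le Cd_S+C$ for some $C>0$. In the latter case the \emph{growth rate}
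\[v_\psi=\limsup_{T\to\infty}\tfrac1T\log\#\{g:\psi(o,g)<T\}\]
is finite and positive. Following \cite{Fur}, let $\cD$ be the set of left-invariant symmetric hyperbolic pseudometrics quasi-isometric to $d_S$.

\subsection{Hyperbolic metric potentials}
The vector space $\cH$ of \emph{hyperbolic metric potentials} \cite{CRS} consists of the left-invariant functions $\psi$ for which there is $C$ with
\[|\gpr{x}{y}^\psi_w|\le C\gpr{x}{y}_w+C\qquad\text{for all }x,y,w\in\G.\]
Those quasi-isometric to $d_S$ form the cone $\cH^{++}$. Equivalently, they are proper and bounded below, as one sees by cutting geodesics into long pieces. This cone contains $\cD$; see \cite{BHM,CRS}. The next lemma collects facts from \cite[Section 3]{CRS}.

\begin{lemma}\label{lem:potential}
A left-invariant function $\psi$ belongs to $\cH$ if and only if, for every $R$,
\begin{equation}\label{eq:additive}
\psi(x,y)=\psi(x,w)+\psi(w,y)+O_R(1)
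\end{equation}
whenever $w$ is within $R$ of a word geodesic from $x$ to $y$. In that case:
\begin{enumerate}
\item $|\psi|\le Cd_S+C$ for some $C$, and moving the arguments of $\psi$ by at most $R$ changes its value by $O_R(1)$.
\item If $\psi$ is bounded below and $C$ is large, then the function equal to $\psi+C$ off the diagonal and to $0$ on it is a hyperbolic pseudometric.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $\cH$ satisfy \eqref{eq:additive}, since $\gpr{x}{y}_w\le R$ for such $w$. Conversely, assume \eqref{eq:additive}. By invariance, $\psi$ is bounded on pairs at bounded distance. So (1) follows by cutting a geodesic into unit steps, and by taking $w$ near $x$ or $y$. If $m$ is a coarse center of a geodesic triangle with vertices $x,y,w$, then three applications of \eqref{eq:additive} give
\begin{equation}\label{eq:center}
2\gpr{x}{y}^\psi_w=\psi(m,w)+\psi(w,m)+O(1).
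\end{equation}
Since $d_S(w,m)=\gpr{x}{y}_w+O(1)$, item (1) shows that $\psi\in\cH$.

If $\psi$ is bounded below, then so is \eqref{eq:center}, which gives the triangle inequality in (2). Moreover, by \eqref{eq:additive}, the right side of \eqref{eq:center} is nondecreasing up to $O(1)$ as $m$ moves away from $w$ along a geodesic. Given $x,y,z,w$, one of $\gpr{x}{y}_w$ and $\gpr{y}{z}_w$ is at most $\gpr{x}{z}_w+O(1)$. In the first case, take the centers of $(w,x,y)$ and $(w,x,z)$ on one geodesic from $w$ to $x$ to get $\gpr{x}{y}^\psi_w\le\gpr{x}{z}^\psi_w+O(1)$. In the second case use a geodesic from $w$ to $z$. This proves hyperbolicity.
\end{proof}

By \eqref{eq:center}, replacing $d_S$ by another element of $\cD$ does not change $\cH$.

The \emph{stable translation length} of $\psi$ is $\ell_\psi[g]=\lim_n\psi(o,g^n)/n$. For $\psi\in\cH$, the existence of this limit is part of Lemma \ref{lem:family}. The space $\sH^{++}$ is the quotient of $\cH^{++}$ in which $[\psi]=[\varphi]$ when $\psi-c\varphi$ is bounded for some $c>0$, and $\sD$ is the image of $\cD$. The metric on $\sH^{++}$ is
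\[\Delta([\psi],[\varphi])=\sup_{\G'}\log(\ell_\psi/\ell_\varphi)-\inf_{\G'}\log(\ell_\psi/\ell_\varphi).\]

\section{The flow space}\label{sec:flow}

\subsection{Basic properties}\label{subsec:flow}
Let $\partial^2\G$ be the space of ordered pairs of distinct boundary points. Let $X=\partial^2\G\times\R$, with the translation flow $\vg_t$ and \emph{lines} $[a,b]=\{(a,b)\}\times\R$. Suppose that $X$ carries a compatible metric $d_X$, an isometric $\G$-action and an isometric involution $\iota$ with the following properties. Here $p\in X$ is a base point.
\begin{itemize}
\item[(F1)] The action is free, properly discontinuous and cocompact, and it commutes with $\vg_t$ and $\iota$. We have $g[a,b]=[ga,gb]$, $\iota[a,b]=[b,a]$ and $\iota\vg_t=\vg_{-t}\iota$.
\item[(F2)] The metric $\rho(x,y)=d_X(xp,yp)$ belongs to $\cD$. Each line $[a,b]$, parameterized by the flow, is a unit speed geodesic from $a$ to $b$.
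\item[(F3)] There are $D,\lambda>0$ such that, for all distinct $a,b,c\in\partial\G$, some points $u\in[a,c]$ and $u'\in[b,c]$ within $D$ of $[a,b]$ satisfy
\[d_X(\vg_tu,\vg_tu')\le De^{-\lambda t}\qquad\text{for all }t\ge0.\]
\end{itemize}
We call $\UG=\G\backslash X$, with the induced flow, involution and metric, a \emph{flow space} for $\G$. Functions on $\UG$ are identified with invariant functions on $X$.

For $X=\mathsf T^1\widetilde M$, with Hopf coordinates and the Sasaki metric, these properties are classical. For Mineyev's space they are provided by \cite[Theorem 60]{Min}, where $u$ and $u'$ are the projections of $b$ to $[a,c]$ and of $a$ to $[b,c]$. The same holds for the version built from any strongly hyperbolic metric; see \cite[Section 5]{Dil} and the summary in \cite[Section 4.1]{CMR}.

By (F1) and (F2), lines are uniform quasigeodesics in the Cayley graph of $\G$. We may therefore use three standard facts \cite{CDP}: the Morse lemma, the local-to-global principle for quasigeodesics, and the fact that the points within $R$ of all three sides of an ideal triangle form a set of diameter $O_R(1)$.

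A flow segment from $v$ to $\vg_tv$, with $t\ge0$, \emph{$R$-joins} $x\in\G$ to $y\in\G$ if $d_X(v,xp)\le R$ and $d_X(\vg_tv,yp)\le R$. In that case $|t-\rho(x,y)|\le2R$, and the segment is at Hausdorff distance $O_R(1)$ from the image in $X$ of any word geodesic from $x$ to $y$. By cocompactness, there is an $R$ such that every segment $R$-joins some pair.

Each $h\in\G'$ acts on its \emph{axis} $[h^-,h^+]$ as $\vg_{\ell_0[h]}$, where $\ell_0:=\ell_\rho$. The axis projects to a closed orbit $\gamma_h\subset\UG$.

\subsection{Closing and comparing segments}
The first lemma is a form of the familiar fact that a bounded perturbation makes any group element almost cyclically reduced; compare \cite{DGLM}.

\begin{lemma}\label{lem:closing}
There is $R_0$ such that for every $g\in\G$ one can choose $g^*\in\G'$ and a point $v_g$ on the axis of $g^*$ so that the segment from $v_g$ to $g^*v_g$ $R_0$-joins $o$ to $g$. In particular, $\ell_0[g^*]=\rho(o,g)+O(1)$.
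\end{lemma}

\begin{proof}
Otherwise, for each $n$ some $g_n$ admits no such choice with constant $n$. Any single element admits one with a large constant, so $g_n$ leaves every finite set. Passing to a subsequence, $g_n\to b$ and $g_n^{-1}\to a$ with $a,b\in\partial\G$. Choose $k\in\G$ with $k^{-1}a\ne b$ and put $h_n=g_nk$. Then $h_n\to b$ and $h_n^{-1}\to k^{-1}a$.

By the convergence property of the boundary action \cite{Tuk}, the maps $h_n$ tend to $b$ uniformly on compact subsets of $\partial\G\setminus\{k^{-1}a\}$. Any small closed neighborhood of $b$ is thus eventually mapped into itself by $h_n$, and so contains $h_n^+$. Hence $h_n^+\to b$, and likewise $h_n^-\to k^{-1}a$. The points $v_n=(h_n^-,h_n^+,0)$ therefore converge in $X$. So $d_X(v_n,p)$ and $d_X(h_nv_n,g_np)=d_X(kv_n,p)$ are bounded, a contradiction.
\end{proof}

We fix these choices. The second lemma is the usual bounded distortion estimate.

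\begin{lemma}\label{lem:distortion}
Let $F:\UG\to\R$ be H\"older. If two flow segments in $X$ have initial points within $R$ of each other and terminal points within $R$ of each other, then the integrals of $F$ along them differ by $O_R(1)$.
\end{lemma}

\begin{proof}
In this proof ``bounded'' means $O_R(1)$. Sliding an endpoint a bounded distance along its line changes an integral by a bounded amount. This settles the cases where the segments have bounded length or lie on one line.

Suppose that they lie on $[a,c]$ and $[b,c]$ with $a\neq b$. Take $u,u'$ from (F3), and write the first segment as $\vg_{[s,t]}u$. If $s<0$, then $\vg_su$ lies on the ray from $u$ to $a$, and so is at bounded distance from $[a,b]$. It is also within $R$ of $[b,c]$. Thus both $\vg_su$ and $u$ are near all three sides of the triangle $abc$, and $|s|$ is bounded. After sliding endpoints, we may therefore assume that $0\le s\le t$ and, by (F3), that the second segment is $\vg_{[s,t]}u'$. If $\theta$ is a H\"older exponent of $F$, the integrals now differ by at most a constant times $\int_0^\infty e^{-\theta\lambda r}\,dr$. Applying $\iota$ gives the case of two lines with a common backward endpoint.

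In general, let the segments lie on $[a,b]$ and $[a',b']$, and let $T$ be the length of the first. Follow $[a,b]$ from $a$ to the end of the first segment, jump to the end of the second, and continue to $b'$. Since the segments fellow travel, this path is a quasigeodesic with bounded constants on every interval of length $T$. If $T$ is large in terms of $R$, it is therefore a global quasigeodesic with bounded constants. Then $a\ne b'$, and $[a,b']$ contains a segment whose endpoints are at bounded distance from those of the given ones. Compare both given segments with this one, using the previous cases.
\end{proof}

\subsection{Almost additive families}
By (F1) there is a compactly supported continuous function $\chi\ge0$ on $X$ with $\sum_{x\in\G}\chi(x^{-1}v)=1$ for all $v$. Given $\psi\in\cH$ and $t\ge0$, define
\begin{equation}\label{eq:family}
f_t(v)=\sum_{x,y\in\G}\chi(x^{-1}v)\,\chi(y^{-1}\vg_tv)\,\psi(x,y).
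\end{equation}
The sum is locally finite and $\G$-invariant, so $f_t\in C(\UG)$.

\begin{lemma}\label{lem:family}
For $\psi\in\cH$ the following hold.
\begin{enumerate}
\item $f_{s+t}=f_s+f_t\circ\vg_s+O(1)$ for $s,t\ge0$.
\item For $h\in\G'$ the limit $\ell_\psi[h]$ exists, and $f_t/t\to\ell_\psi[h]/\ell_0[h]$ uniformly on $\gamma_h$ as $t\to\infty$.
\item $\psi(o,g)=\ell_\psi[g^*]+O(1)$.
\item If $\alpha\ell_0\le\ell_\psi\le\beta\ell_0$, then for some $C$ we have
\[\alpha\rho-C\le\psi\le\beta\rho+C\qquad\text{and}\qquad\alpha t-C\le f_t\le\beta t+C.\]
\end{enumerate}
\end{lemma}

\begin{proof}
As \eqref{eq:family} is a convex combination, Lemma \ref{lem:potential}(1) gives
\begin{equation}\label{eq:fpsi}
f_t(v)=\psi(x,y)+O_R(1)\quad\text{if $\vg_{[0,t]}v$ $R$-joins $x$ to $y$}.
\end{equation}
For (1), choose orbit points $xp,wp,yp$ near $v,\vg_sv,\vg_{s+t}v$. By the Morse lemma $w$ is near a word geodesic from $x$ to $y$, so \eqref{eq:additive} applies.

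Let $v$ lie on the axis of $h$, and put $L=\ell_0[h]$. By (1), the sequence $n\mapsto f_{nL}(v)$ is additive up to a constant independent of $h$ and $v$. Hence $f_{nL}(v)/n$ converges, and its limit is $f_L(v)+O(1)$. On the other hand, for fixed $h$ and for $v$ in a compact part of the axis, \eqref{eq:fpsi} shows that $f_t(v)-\psi(o,h^{\lfloor t/L\rfloor})$ is bounded. The limit is therefore $\ell_\psi[h]$, and (2) follows. Taking $h=g^*$ and $v=v_g$ gives
\[\ell_\psi[g^*]=f_L(v_g)+O(1)=\psi(o,g)+O(1),\]
which is (3). Finally, (4) follows from (3), Lemma \ref{lem:closing} and \eqref{eq:fpsi}.
\end{proof}

\section{The completion $\MC(\sH^{++})$}\label{sec:completion}

Consider the Banach space of functions $\ell:\G'\to\R$ with finite norm $\|\ell\|=\sup|\ell|/\ell_0$. Call $\ell$ \emph{positive} if $\ell\ge c\ell_0$ for some $c>0$, and \emph{symmetric} if $\ell[g^{-1}]=\ell[g]$ for all $g$. Let $\cL$ be the closure of the subspace $\{\ell_\psi:\psi\in\cH\}$, and let $\cL^{++}$ be the open cone of positive elements of $\cL$.

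By Lemma \ref{lem:family}(3) and (4), a potential $\psi$ lies in $\cH^{++}$ exactly when $\ell_\psi$ is positive, and then the ray through $\ell_\psi$ determines $[\psi]$. The map $\ell\mapsto\log(\ell/\ell_0)$ is a homeomorphism from the positive functions onto $\ell^\infty(\G')$. It takes rays to classes modulo constants, and it takes $\Delta$ to the complete norm $\sup-\inf$ on $\ell^\infty(\G')/\R$. Completions are therefore closures, and
\begin{equation}\label{eq:completion}
\MC(\sH^{++})=\cL^{++}/\R_{>0},\qquad
\MC(\sD)=\{\ell\in\cL^{++}\text{ symmetric}\}/\R_{>0}.
\end{equation}
For the second equality, note that potentials $\psi$ approximating a symmetric $\ell\in\cL^{++}$ may be replaced by $\frac12(\psi(x,y)+\psi(y,x))$. By Lemma \ref{lem:potential}(2), these are at bounded distance from elements of $\cD$.

Item (1) of Theorem \ref{thm:main} asks for a pseudometric, and not only a length function. The relevant notion is that of \cite[Proposition 3.1 and Definition 3.2]{CMR}.

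\begin{definition}
A \emph{normalized representative} of $\mathbf x\in\MC(\sH^{++})$ is a left-invariant pseudometric $d$, quasi-isometric to $d_S$ and with $v_d=1$, such that $\log\ell_{\psi_m}-\log\ell_d\to0$ uniformly whenever $\psi_m\in\cH^{++}$, $v_{\psi_m}=1$ and $[\psi_m]\to\mathbf x$. The set $\MC(\cH^{++})$ consists of the left-invariant functions $\psi$ that differ from a positive multiple of such a $d$ by an error sublinear in $d_S$. We then write $[\psi]=\mathbf x$.
\end{definition}

\begin{proposition}\label{prop:representative}
Every $\ell\in\cL^{++}$ equals $\ell_d$ for a pseudometric $d\in\MC(\cH^{++})$ such that $[d]$ is the ray through $\ell$.
\end{proposition}

We will construct both $d$ and, later, a function with periods $\ell$ by summing over the following decomposition.

\begin{lemma}\label{lem:sum}
Every $\ell\in\cL^{++}$ can be written as $\sum_{k\ge1}\ell_{\varphi_k}$ with $\varphi_k\in\cH^{++}$ and $\sum_k\|\ell_{\varphi_k}\|<\infty$.
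\end{lemma}

\begin{proof}
Let $\ell\ge c\ell_0$ with $c>0$. Since $\ell_0\in\cL$, for $k\ge1$ there are $\psi_k\in\cH$ with
\[\|\ell_{\psi_k}-(\ell-c2^{-k}\ell_0)\|\le c2^{-k-2}.\]
Put $\varphi_1=\psi_1$, and $\varphi_k=\psi_k-\psi_{k-1}$ for $k\geq2$. Then $\ell_{\varphi_1}\ge\frac38c\ell_0$, and for $k\ge2$ the ratio $\ell_{\varphi_k}/\ell_0$ lies between $\frac14c2^{-k}$ and $\frac74c2^{-k}$.
\end{proof}

To add infinitely many pseudometrics we must remove their additive errors. The next lemma is a variant of \cite[Lemma 3.5 and Corollary 3.6]{CMR}, with the infimum taken on the group and no boundary measures.

\begin{lemma}\label{lem:dominate}
Every $\varphi\in\cH^{++}$ is at bounded distance from a left-invariant pseudometric $d$ with $d\le\|\ell_\varphi\|\rho$.
\end{lemma}

\begin{proof}
Put $\ep=\|\ell_\varphi\|$. By Lemma \ref{lem:potential}(2) we may assume that $\varphi$ is a pseudometric, and by Lemma \ref{lem:family}(4) we have $\varphi\le\ep\rho+C$. Define
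\[u(x,z)=\inf_{y\in\G}\bigl(\ep\rho(x,y)+\varphi(y,z)\bigr),\qquad d(x,y)=\sup_{z\in\G}\bigl(u(x,z)-u(y,z)\bigr).\]
Then $\max\{0,\varphi-C\}\le u\le\varphi$, and $u(\cdot,z)$ is $\ep$-Lipschitz for $\rho$. Hence $d\le\ep\rho$ and $d\le\varphi+C$. Taking $z=y$ gives $d\ge u$. Invariance and the triangle inequality are clear from the formula for $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:representative}]
Take $\varphi_k$ from Lemma \ref{lem:sum} and the corresponding $d_k$ from Lemma \ref{lem:dominate}. Then $d=\sum_kd_k$ is a left-invariant pseudometric lying between $d_1$ and a multiple of $\rho$, so it is quasi-isometric to $d_S$. The tails of the sum are bounded by arbitrarily small multiples of $\rho$. Hence $\ell_d=\ell$, and Lemma \ref{lem:family}(3), applied to the partial sums, shows that $d(o,g)-\ell[g^*]$ is sublinear in $d_S(o,g)$.

Rescale $\ell$ and $d$ so that $v_d=1$, and let $\psi\in\cH^{++}$ have $v_\psi=1$. If $\ell_\psi\le\beta\ell$, then by Lemma \ref{lem:family}(3) we have $\psi\le\beta d$ up to sublinear error. So $v_\psi\ge v_d/\beta$, that is, $\beta\ge1$. In the same way, $\ell_\psi\ge\alpha\ell$ forces $\alpha\le1$. Thus $0$ lies between the infimum and the supremum of $\log(\ell_\psi/\ell)$. It follows that $\sup|\log(\ell_\psi/\ell)|$ is at most the distance from $[\psi]$ to the ray through $\ell$. So $d$ is a normalized representative of that ray.
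\end{proof}

\section{Construction of the dictionary}\label{sec:dictionary}

\subsection{The space of reparameterizations}\label{subsec:par}
A \emph{reparameterization} is a continuous flow $\Psi$ on $\UG$ with the same oriented orbits as $\vg$. It is \emph{reversible} if $\Psi_t\iota=\iota\Psi_{-t}$. It is \emph{H\"older} if $(v,t)\mapsto\Psi_t(v)$ is H\"older on bounded time intervals; this includes the H\"older reparameterizations of \cite{CMR}. For primitive $h\in\G'$, let $\sL_\Psi[h]$ be the least period of $\gamma_h$ under $\Psi$, and put $\sL_\Psi[h^n]=n\sL_\Psi[h]$ for $n\ge1$.

Two reparameterizations are \emph{conjugate} if they are intertwined by a homeomorphism preserving each orbit. We say that $\Psi'$ is \emph{weakly conjugate} to $\Psi$ if it is a limit of reparameterizations conjugate to $\Psi$, uniformly on compact subsets of $\UG\times\R$. The space $\Par(\UG)$ is the set of reparameterizations modulo weak conjugacy and the rescalings $(\Psi_t)\mapsto(\Psi_{ct})$, $c>0$. The classes with a reversible representative form $\Par^s(\UG)$, and those with a H\"older representative form $\Par^h(\UG)$.

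\begin{theorem}[The dictionary]\label{thm:dictionary}
Let $\UG$ be a flow space for a non-elementary torsion-free hyperbolic group $\G$, for instance Mineyev's. There is a bijection $\Theta:\Par(\UG)\to\MC(\sH^{++})$ with the following properties.
\begin{enumerate}
\item For every reparameterization $\Psi$ there is a pseudometric $\psi\in\MC(\cH^{++})$ with $\Theta([\Psi])=[\psi]$ and $\sL_\Psi=\ell_\psi$ on $\G'$.
\item $\Theta(\Par^s(\UG))=\MC(\sD)$.
\item $\Theta(\Par^h(\UG))\subset\sH^{++}$.
\end{enumerate}
\end{theorem}

As in \cite{CMR}, we pass between the two sides through continuous functions. For $F\in C(\UG)$ put
\[\kappa_F(v,t)=\int_0^tF(\vg_sv)\,ds,\qquad\sL_F[h]=\kappa_F(v,\ell_0[h])\quad(v\in\gamma_h).\]
Note that $\|\sL_F\|\le\|F\|_\infty$.

\subsection{Dictionary ($\MC(\cH^{++})\Rightarrow C(\UG)$)}
This is the central step.

\begin{proposition}\label{prop:realize}
Every $\ell\in\cL^{++}$ equals $\sL_F$ for some positive $F\in C(\UG)$.
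\end{proposition}

\begin{proof}
First let $\ell=\ell_\psi$ with $\psi\in\cH^{++}$, say $\ell\ge\alpha\ell_0$ with $\alpha>0$. Let $f_t$ be given by \eqref{eq:family}, and let $C$ bound the errors in Lemma \ref{lem:family}(1) and (4), with $\beta=\|\ell\|$. Define $F$ by the series \eqref{eq:series}. Its $k$-th term is at most $C/(2^{k+1}T)$ in absolute value, so $F$ is continuous and
\[\alpha-2C/T\le F\le\|\ell\|+2C/T.\]
We take $T$ so large that $0<F\le2\|\ell\|$.

Let $\mathfrak m$ be the $\vg$-invariant probability measure on $\gamma_h$. By invariance, the $k$-th term has integral
\[\int\frac{f_{t_{k+1}}}{t_{k+1}}\,d\mathfrak m-\int\frac{f_{t_k}}{t_k}\,d\mathfrak m.\]
Summing and using Lemma \ref{lem:family}(2), we obtain
\[\frac{\sL_F[h]}{\ell_0[h]}=\int F\,d\mathfrak m=\lim_{k\to\infty}\int\frac{f_{t_k}}{t_k}\,d\mathfrak m=\frac{\ell_\psi[h]}{\ell_0[h]}.\]

For general $\ell$, write $\ell=\sum_k\ell_{\varphi_k}$ as in Lemma \ref{lem:sum}. We have just found continuous functions $F_k$ with $\sL_{F_k}=\ell_{\varphi_k}$ and $0<F_k\le2\|\ell_{\varphi_k}\|$. Their sum converges uniformly and is the required function.
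\end{proof}

\subsection{Dictionary ($C(\UG)\Rightarrow\MC(\cH^{++})$)}
In this direction we integrate along flow segments, as do \cite{CM} and \cite[Section 5.2]{CMR}.

\begin{proposition}\label{prop:integrate}
Let $F\in C(\UG)$.
\begin{enumerate}
\item If $F$ is H\"older, then $\psi_F(x,y):=\sL_F[(x^{-1}y)^*]$ belongs to $\cH$, and $\ell_{\psi_F}=\sL_F$.
\item We have $\sL_F\in\cL$, and $\sL_F\in\cL^{++}$ if $F>0$.
\item If $\sL_F=0$, then $\kappa_F(\cdot,t)/t\to0$ uniformly as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be H\"older. By Lemma \ref{lem:closing}, $\psi_F(x,y)$ is the integral of $F$ along a segment that $R_0$-joins $x$ to $y$. So Lemma \ref{lem:distortion} gives
\begin{equation}\label{eq:integral}
\kappa_F(v,t)=\psi_F(x,y)+O_R(1)\quad\text{if $\vg_{[0,t]}v$ $R$-joins $x$ to $y$}.
\end{equation}
If $w$ is within $R$ of a word geodesic from $x$ to $y$, then a segment that $R_0$-joins $x$ to $y$ passes within $O_R(1)$ of $wp$. Cutting it there and applying \eqref{eq:integral} to both pieces yields \eqref{eq:additive}. Thus $\psi_F\in\cH$. For a fixed $v$ on the axis of $h$, the segment from $v$ to $h^nv$ joins $o$ to $h^n$ with a constant independent of $n$. So $\psi_F(o,h^n)-n\sL_F[h]$ is bounded in $n$, which proves (1).

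Lipschitz functions are dense in $C(\UG)$, so (2) follows from (1).

For (3), choose a Lipschitz function $G$ with $\|F-G\|_\infty\le\ep$. Then $\|\sL_G\|\le\ep$, so $|\psi_G|\le\ep\rho+O(1)$ by Lemma \ref{lem:closing}. By \eqref{eq:integral} we get $|\kappa_G(v,t)|\le\ep t+O(1)$, and hence $|\kappa_F(v,t)|\le2\ep t+O(1)$. Since $\ep>0$ is arbitrary, (3) follows.
\end{proof}

\subsection{Dictionary ($\Par(\UG)\Leftrightarrow C(\UG)$)}
What remains are general facts about time changes, for which compare \cite[Section 1]{Tho}. A \emph{cocycle} is a continuous function $\kappa:\UG\times\R\to\R$ with
\[\kappa(v,s+t)=\kappa(v,s)+\kappa(\vg_sv,t).\]
If $\kappa$ is strictly increasing in $t$, then by compactness each $\kappa(v,\cdot)$ is a homeomorphism of $\R$. The formula $\Psi_{\kappa(v,t)}(v)=\vg_tv$ then defines a reparameterization, with $\sL_\Psi[h]=\kappa(v,\ell_0[h])$ for $v\in\gamma_h$. In particular, a positive $F\in C(\UG)$ defines through $\kappa_F$ a reparameterization with periods $\sL_F$.

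Every reparameterization $\Psi$ comes from an increasing cocycle. Indeed, $\Psi$ lifts to a $\G$-equivariant flow on $X$. A lifted orbit has countable connected image in $\partial^2\G$, so it stays in one line. Hence $\Psi_s(v)=\vg_{\tau(v,s)}v$, where $\tau$ is continuous and each $\tau(v,\cdot)$ is an increasing homeomorphism of $\R$. We take $\kappa(v,\cdot)$ to be its inverse.

Two cocycles are \emph{cohomologous} if their difference is $U(\vg_tv)-U(v)$ for some $U\in C(\UG)$. For a cocycle $\kappa$ and $r>0$, put $A_r\kappa=\kappa(\cdot,r)/r\in C(\UG)$. Integrating $\kappa(\vg_sv,r)=\kappa(v,s+r)-\kappa(v,s)$ in $s$ gives
\begin{equation}\label{eq:average}
\kappa_{A_r\kappa}(v,t)=\kappa(v,t)+U_r(\vg_tv)-U_r(v),\qquad U_r(v)=\frac1r\int_0^r\kappa(v,s)\,ds.
\end{equation}

\begin{lemma}\label{lem:density}
If the reparameterization $\Psi$ has cocycle $\kappa$, then $F=\kappa(\cdot,1)$ is positive and $\sL_F=\sL_\Psi$. If $\Psi$ is H\"older, then so is $F$.
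\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:average}. Suppose that $\Psi$ is H\"older, and put $K=\max F$. As $X\to\UG$ is a local isometry, the lifted flow satisfies $d_X(\Psi_sv,\Psi_sw)\le Cd_X(v,w)^\theta$ for $0\le s\le K$ and $d_X(v,w)\le1$, with some $C,\theta>0$.

Let $0<\eta\le1$, $\sigma=\kappa(v,\eta)$ and $n=\lceil K/\sigma\rceil\le2K/\sigma$. For $0\le j<n$, the points $\Psi_{j\sigma}v$ and $\Psi_{(j+1)\sigma}v=\Psi_{j\sigma}(\vg_\eta v)$ are within $C\eta^\theta$ of each other. Since $d_X(v,\Psi_{n\sigma}v)\ge1$, we get $1\le nC\eta^\theta$, and so $\kappa(v,\eta)\le2KC\eta^\theta$.

Now let $v,w\in X$ be close, put $s=F(v)$, and define $t$ by $\kappa(w,t)=s$. Then
\[|t-1|=|d_X(w,\Psi_sw)-d_X(v,\Psi_sv)|\le d_X(v,w)+Cd_X(v,w)^\theta,\]
while $|F(v)-F(w)|=|\kappa(w,t)-\kappa(w,1)|\le2KC|t-1|^\theta$.
\end{proof}

\begin{lemma}\label{lem:conjugacy}
A reparameterization $\Psi'$ is weakly conjugate to $\Psi$ if and only if $\sL_{\Psi'}=\sL_\Psi$.
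\end{lemma}

\begin{proof}
Let $h$ be primitive. Every conjugate of $\Psi$ traverses the circle $\gamma_h$ once in time $\sL_\Psi[h]$. A uniform limit of loops of degree one has degree one, so the same holds for every weak conjugate.

For the converse, let $\kappa$ and $\kappa'$ be the cocycles of $\Psi$ and $\Psi'$. We first check that an increasing cocycle of the form $\hat\kappa(v,t)=\kappa(v,t)+U(\vg_tv)-U(v)$ defines a flow conjugate to $\Psi$. The map $\Phi(v)=\Psi_{U(v)}(v)$ satisfies
\[\Phi(\vg_tv)=\Psi_{\hat\kappa(v,t)}\Phi(v),\]
so it intertwines the two flows. Its equivariant lift to $X$ maps each line bijectively to itself. Thus $\Phi$ is a continuous bijection of the compact space $\UG$, and hence a conjugacy.

Now assume that the periods agree, and put $\xi=\kappa-\kappa'$. By \eqref{eq:average}, the function $A_1\xi$ has zero periods and $\xi-\kappa_{A_1\xi}$ is bounded. So Proposition \ref{prop:integrate}(3) gives $A_T\xi\to0$ uniformly as $T\to\infty$. Choose $T_n\to\infty$ so that the functions
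\[F_n=A_{1/n}\kappa'+A_{T_n}\xi\]
are positive. By \eqref{eq:average}, $\kappa_{F_n}$ is cohomologous to $\kappa'+\xi=\kappa$, so it defines a conjugate of $\Psi$. Also $\kappa_{F_n}\to\kappa'$ uniformly on compact sets, because $U_r\to0$ uniformly as $r\to0$ in \eqref{eq:average}. By monotonicity and compactness, the inverses in the time variable converge uniformly on compact sets as well. Therefore these conjugates converge to $\Psi'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dictionary}}

\begin{proof}
By Lemma \ref{lem:density}, the period functions of reparameterizations are exactly the functions $\sL_F$ with $F$ continuous and positive. By Propositions \ref{prop:realize} and \ref{prop:integrate}(2), these are exactly the elements of $\cL^{++}$. Using \eqref{eq:completion}, define $\Theta([\Psi])$ to be the ray through $\sL_\Psi$. Rescaling time by $c$ divides the periods by $c$, so Lemma \ref{lem:conjugacy} shows that $\Theta$ is a well-defined bijection.

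Item (1) is Proposition \ref{prop:representative}. For (3), let $\Psi$ be H\"older. Lemma \ref{lem:density} and Proposition \ref{prop:integrate}(1) give $\psi\in\cH$ with $\ell_\psi=\sL_\Psi$. This function is positive, so $\psi\in\cH^{++}$.

For (2), recall that $\iota$ maps $\gamma_h$ to $\gamma_{h^{-1}}$. A reversible flow therefore has symmetric periods, and its image lies in $\MC(\sD)$ by \eqref{eq:completion}. Conversely, let $\ell\in\cL^{++}$ be symmetric, and write $\ell=\sL_F$ with $F>0$. Since $\sL_{F\circ\iota}[h]=\sL_F[h^{-1}]$, we may replace $F$ by $\frac12(F+F\circ\iota)$. Then $\kappa_F(\iota v,-t)=-\kappa_F(v,t)$, so the reparameterization defined by $F$ is reversible and has periods $\ell$.
\end{proof}

Taking $X=\mathsf T^1\widetilde M$ gives Theorem \ref{thm:main}.

\begin{thebibliography}{DGLM11}

\bibitem[BHM11]{BHM} S. Blach\`ere, P. Ha\"issinsky and P. Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

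\bibitem[CCCR26]{CCCR} S. Cantrell, P. D. Carrasco, E. Corso and F. Rodr\'iguez-Hertz, \emph{The moduli space of quasimorphisms on subshifts and its pressure geometry}, arXiv:2610.26778.

\bibitem[CMR26]{CMR} S. Cantrell, D. Mart\'inez-Granado and E. Reyes, \emph{A geometric correspondence for reparameterizations of geodesic flows}, arXiv:2605.02585.

\bibitem[CRS24]{CRS} S. Cantrell, E. Reyes and C. Sert, \emph{The joint translation spectrum and Manhattan manifolds}, arXiv:2411.06375.

\bibitem[CM07]{CM} C. Connell and R. Muchnik, \emph{Harmonicity of Gibbs measures}, Duke Math. J. 137 (2007).

\bibitem[CDP90]{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Cun20]{Cun} N. Cuneo, \emph{Additive, almost additive and asymptotically additive potential sequences are equivalent}, Comm. Math. Phys. 377 (2020); arXiv:1909.08643.

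\bibitem[DGLM11]{DGLM} T. Delzant, O. Guichard, F. Labourie and S. Mozes, \emph{Displacing representations and orbit maps}, in Geometry, rigidity, and group actions, Univ. Chicago Press, 2011.

\bibitem[Dil]{Dil} C. Dilsavor, Ph.D. thesis; numbering as quoted in \cite{CMR}.

\bibitem[Fur02]{Fur} A. Furman, \emph{Coarse-geometric perspective on negatively curved manifolds and groups}, in Rigidity in dynamics and geometry, Springer, 2002.

\bibitem[Hol]{Hol} C. E. Holanda, \emph{Asymptotically additive families of functions and a physical equivalence problem for flows}, arXiv preprint.

\bibitem[Hye41]{Hye} D. H. Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. 27 (1941).

\bibitem[Led95]{Led} F. Ledrappier, \emph{Structure au bord des vari\'et\'es \`a courbure n\'egative}, S\'emin. Th\'eor. Spectr. G\'eom. 13 (1994--1995).

\bibitem[Min05]{Min} I. Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. 9 (2005), 403--482.

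\bibitem[Sam24]{Sam} A. Sambarino, \emph{A report on an ergodic dichotomy}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem[Tho]{Tho} N. Tholozan, \emph{Teichm\"uller geometry in the highest Teichm\"uller space}, notes; numbering as quoted in \cite{CMR}.

\bibitem[Tuk94]{Tuk} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994).

\end{thebibliography}

\end{document}
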